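\documentclass[10pt,a4paper]{article}

\usepackage{fullpage,enumerate}
\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}

\newenvironment{proof*}{\smallskip\par\noindent\emph{Proof. }
 \ignorespaces}{\hfill$\Box$\smallskip\par\ignorespaces}

\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\T}{\ensuremath{\mathsf{T}}}
\newcommand{\dvol}{\ensuremath{\mathrm{dvol}_g}}
\newcommand{\supp}{\ensuremath{\mathrm{supp}}}

\title{\textbf{A short proof of the stress tensor bound\\ on smeared quantum fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}

A locally averaged energy density can control a quantum field even when the spacetime admits no Hamiltonian. For the massive, minimally coupled free scalar field on a globally hyperbolic Lorentzian manifold, Sanders proved that $\omega(\phi(f)^2)\le C(\omega(T^{\mathrm{ren}}_{\mu\nu}(t^{\mu}t^{\nu}F^2))+c)$ for all Hadamard states $\omega$, whenever $t^{\mu}$ is timelike and $F\equiv1$ on $\supp(f)$. We give a short, self-contained proof of this theorem in its full generality. The idea is to apply the ordinary quantum energy inequality to a rank two perturbation of the two-point distribution of $\omega$. Products of distributions and Sobolev wave front sets are not needed. The same argument shows that the admissible constants $C$ are exactly those of the corresponding classical inequality. For the massless field and connected $\{F\not=0\}$ it follows that the bound holds if and only if $\int f\,\dvol=0$.

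\section{Introduction}\label{sec:intro}

A smeared bosonic field $\phi(f)$ is an unbounded operator, and it is useful to dominate it by an observable with a clear physical meaning. In Minkowski space one traditionally uses the Hamiltonian \cite{FH1981}. A general curved spacetime has no Hamiltonian, but one can still average the energy density over a compact region. Sanders showed that such an average is enough for the free scalar field of mass $m>0$. His main result, Theorem 3.1 of \cite{San2024}, is the estimate
\begin{align}
\omega(\phi(f)^2)&\le C(\omega(T^{\mathrm{ren}}_{\mu\nu}(t^{\mu}t^{\nu}F^2))+c)\,.\label{eq:main}
\end{align}
Here $t^{\mu}$ is a smooth timelike vector field, $f$ and $F$ are real test functions with $F\equiv1$ on $\supp(f)$, and the same constants $c,C>0$ serve for all Hadamard states $\omega$, quasi-free or not.

When $f=0$, (\ref{eq:main}) says that the averaged energy density is bounded from below. This is the ordinary \emph{quantum energy inequality} (QEI), see Fewster \cite{Few2000} for averages along worldlines and Fewster and Smith \cite{FS2008} for averages over spacetime regions. For general $f$ the only proof known to us is the original one. It constructs a singular kernel, a multiple of which dominates $f\otimes f$ and whose symmetric part is supported on the diagonal. It then estimates the Sobolev wave front sets of this kernel and of the two-point distribution $\omega_2$, so that the two can be multiplied. Finally it needs a theorem that such products preserve positive type, proved by regularisation and Hilbert-Schmidt expansions. These preparations take up Section 2 and Appendix A of \cite{San2024}.

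We will replace all of them by the Cauchy-Schwarz inequality. Set $N=\omega_2(f,f)$ and split the smooth function $\omega_2(f,\cdot)=u+iv$ into its real and imaginary parts. Then
\begin{align}
\omega_2+v\otimes v-\frac{u\otimes u}{N+1}\label{eq:perturbation}
\end{align}
is still of positive type, so it obeys the ordinary QEI. The commutation relations make $v$ independent of the state. Thus the energy of $\omega$ dominates the classical energy of $u$ divided by $N+1$, up to an additive constant. Since $u(f)=N$, the classical energy of $u$ is at least $N^2/C$, and (\ref{eq:main}) follows. We also prove the ordinary QEI in the form required, so no energy inequality is taken on trust.

The ingredients have the following origins. Our proof of the ordinary QEI is Fewster's argument \cite{Few2000}, in the multi-dimensional form of \cite{FS2008}, localised by a quadratic partition of unity as in \cite{San2024}. The closest precedent for our use of (\ref{eq:perturbation}) is Proposition 4.1 of \cite{San2024}, where the QEI is applied to $\omega_2-\omega_1\otimes\omega_1$ in order to estimate the one-point distribution $\omega_1$. The expression (\ref{eq:perturbation}) itself is modelled on the Schur complement formula for a covariance matrix after a Gaussian measurement \cite{EP2003}, with $v\otimes v$ playing the role of the back-action. For Gaussian measurements of $\phi(f)$ and finite rank perturbations of Hadamard states see \cite{MN2024}. What appears to be new is the observation that this perturbation reduces (\ref{eq:main}) to the case $f=0$, together with the consequences for the constant $C$.

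Section \ref{sec:positivity} contains two elementary lemmas, from which we prove (\ref{eq:main}) in Section \ref{sec:smearedbounds}. Section \ref{sec:optimal}, which is not needed for that proof, identifies the admissible constants $C$ and treats the case $m=0$. Some closing comments are collected in Section \ref{sec:discussion}.

\section{Two lemmas on distributions of positive type}\label{sec:positivity}

Let $M$ be a smooth manifold with a smooth positive density, which we use to regard functions as distributions. On $\R^d$ we take the Lebesgue measure. For $K\in\mathcal{D}'(M^{\times2})$ we write $K(h,h')=K(h\otimes h')$, and we call $K$ \emph{of positive type} if $K(\bar{h},h)\ge0$ for all complex-valued $h\in C_0^{\infty}(M)$. The sesquilinear form $K(\bar{h},h')$ is then Hermitean and satisfies the Cauchy-Schwarz inequality. A distribution $u$ on $M$ is \emph{real} if $u(\bar{h})=\overline{u(h)}$ for all $h$, in which case $(u\otimes u)(\bar{h},h)=|u(h)|^2$.

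\begin{lemma}\label{lem:ranktwo}
Let $K\in\mathcal{D}'(M^{\times2})$ be of positive type and $f\in C_0^{\infty}(M,\R)$. Set $N:=K(f,f)$ and write $K(f,\cdot)=u+iv$ with real distributions $u,v$. Then $K+v\otimes v-(N+1)^{-1}u\otimes u$ is of positive type.
\end{lemma}
\begin{proof*}
For $h\in C_0^{\infty}(M)$ we have $u(h)=K(f,h)-iv(h)$. The Cauchy-Schwarz inequality, first for $K$ and then in $\R^2$, gives
\begin{align}
|u(h)|^2&\le\left(\sqrt{N}\sqrt{K(\bar{h},h)}+|v(h)|\right)^2\le(N+1)\left(K(\bar{h},h)+|v(h)|^2\right)\,,\notag
\end{align}
which is the claim.
\end{proof*}

We will use two textbook facts about the smooth wave front set, with the Fourier convention $\hat{w}(k)=\int e^{-ik\cdot x}w(x)\mathrm{d}x$.
\begin{enumerate}
\item[(W1)] The Fourier transform of a compactly supported distribution $\Lambda$ on $\R^n$ is smooth, and it decays faster than any power on each closed cone that contains none of the covectors occurring in $WF(\Lambda)$ (\cite{Hor1990} Prop.8.1.3).
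\item[(W2)] If $K\in\mathcal{D}'(M^{\times2})$ and $WF(K)$ contains no point of the form $((x,y),(0,\eta))$, then $K(f,\cdot)$ is a smooth function for each $f\in C_0^{\infty}(M)$ (\cite{Hor1990} Thm.8.2.12).
\end{enumerate}
The next lemma isolates the argument of \cite{Few2000,FS2008}. We label the coordinates of $\R^d$ by $0,\ldots,d-1$ and we call a function $w$ of two points \emph{symmetric} if $w(x,y)=w(y,x)$.

\begin{lemma}\label{lem:halfspace}
Let $\Lambda$ be a compactly supported distribution on $\R^d\times\R^d$ such that $\xi_0>0$ for all $((x,y),(\xi,\eta))\in WF(\Lambda)$. Then there is a $b\ge0$ such that $\int w(x,x)\mathrm{d}^dx\ge-b$ for all real symmetric $w\in C_0^{\infty}(\R^d\times\R^d)$ for which $\Lambda+w$ is of positive type.
\end{lemma}
\begin{proof*}
Let $h$ be a test function that equals $e^{ik\cdot x}$ on a sufficiently large ball. Then
\begin{align}
\hat{\Lambda}(k,-k)+\hat{w}(k,-k)&=(\Lambda+w)(\bar{h},h)\ge0\,.\notag
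\end{align}
Now $k\mapsto\hat{w}(k,-k)$ is the Fourier transform of the real, even test function $z\mapsto\int w(x+z,x)\mathrm{d}^dx$, so it is real and even too. Fourier inversion at $z=0$ yields
\begin{align}
\int w(x,x)\mathrm{d}^dx&=\frac{2}{(2\pi)^d}\int_{k_0\le0}\hat{w}(k,-k)\mathrm{d}^dk
\ge-\frac{2}{(2\pi)^d}\int_{k_0\le0}|\hat{\Lambda}(k,-k)|\mathrm{d}^dk=:-b\,.\notag
\end{align}
The last integral is finite by (W1), applied to the closed cone $\{(k,-k)\mid k_0\le0\}$.
\end{proof*}

\section{The stress tensor bound for smeared fields}\label{sec:smearedbounds}

We work in the setting of \cite{San2024}. Let $(M,g)$ be a time-oriented, globally hyperbolic Lorentzian manifold of dimension $d\ge2$ and signature $(+-\cdots-)$, with the density $\dvol$. The field equation is $(\Box+m^2)\varphi=0$, where for the moment $m\ge0$, and $E$ denotes its advanced minus retarded fundamental solution. We fix a smooth timelike vector field $t$ and $F\in C_0^{\infty}(M,\R)$, and we abbreviate
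\begin{align}
|t|&:=\sqrt{t_{\mu}t^{\mu}}\,,&\T&:=T^{\mathrm{ren}}_{\mu\nu}(t^{\mu}t^{\nu}F^2)\,.\notag
\end{align}

The averaged point-split energy density of a real symmetric $w\in C^{\infty}(M^{\times2})$ is
\begin{align}
\rho(w)&:=\frac12\int_MF^2|t|^2\left(\gamma^{\mu\nu}(\nabla_{\mu}\otimes\nabla_{\nu})w+m^2w\right)(x,x)\,\dvol(x)\,,
&\gamma^{\mu\nu}&:=\frac{2t^{\mu}t^{\nu}}{|t|^2}-g^{\mu\nu}\,.\label{eq:rho}
\end{align}
In any local orthonormal frame $e_0,\ldots,e_{d-1}$ with $e_0=t/|t|$ we have $\gamma^{\mu\nu}=\sum_ae_a^{\mu}e_a^{\nu}$, so $\gamma$ is positive definite. For a real smooth function $\varphi$, with classical stress tensor $T_{\mu\nu}[\varphi]=\nabla_{\mu}\varphi\nabla_{\nu}\varphi-\frac12g_{\mu\nu}(\nabla^{\sigma}\varphi\nabla_{\sigma}\varphi-m^2\varphi^2)$, it follows that
\begin{align}
\rho(\varphi\otimes\varphi)&=\int_MT_{\mu\nu}[\varphi]t^{\mu}t^{\nu}F^2\dvol\ge\frac{m^2}{2}\int_MF^2|t|^2\varphi^2\dvol\,.\label{eq:massterm}
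\end{align}

A Hadamard state $\omega$ will enter only through its two-point distribution $\omega_2(h,h')=\omega(\phi(h)\phi(h'))$, so it need not be quasi-free. The following properties belong to the standard framework, cf.\ \cite{Wald1994,Rad1996,HW2015}, and they are also the starting point of \cite{San2024}.
\begin{enumerate}
\item[(H1)] $\omega_2$ is of positive type, solves the field equation in both arguments and satisfies $\omega_2(h,h')-\omega_2(h',h)=iE(h,h')$.
\item[(H2)] If $((x,y),(\xi,\eta))\in WF(\omega_2)$, then $\xi$ is a non-zero, future pointing null covector. In particular $\xi(X)>0$ for all future pointing timelike $X\in T_xM$.\footnote{If the opposite sign convention is used for the Hadamard condition, one takes $\partial_{x^0}$ past pointing in the proof of Proposition \ref{prop:QEI}.}
\item[(H3)] If $\omega'$ is another Hadamard state, then $\omega_2-\omega'_2$ is smooth and $\omega(\T)-\omega'(\T)=\rho(\omega_2-\omega'_2)$.
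\end{enumerate}
By (H1) the difference in (H3) is symmetric and Hermitean, hence real.

We first prove the ordinary QEI, allowing for a smooth perturbation of the two-point distribution.

\begin{proposition}\label{prop:QEI}
There is a $c_0\ge0$ such that
\begin{align}
\omega(\T)+\rho(w)&\ge-c_0\notag
\end{align}
for all Hadamard states $\omega$ and all real symmetric $w\in C^{\infty}(M^{\times2})$ for which $\omega_2+w$ is of positive type.
\end{proposition}
\begin{proof*}
Fix a Hadamard state $\omega'$ and set $w':=\omega_2-\omega'_2+w$. This function is smooth, real and symmetric, $\omega'_2+w'$ is of positive type, and $\omega(\T)+\rho(w)=\omega'(\T)+\rho(w')$ by (H3). It therefore suffices to bound $\rho(w')$ from below.

Cover $\supp(F)$ by finitely many coordinate neighbourhoods $O_j$, on each of which $\partial_{x^0}$ is future pointing timelike and there is an orthonormal frame $e_{j,a}$ with $e_{j,0}=t/|t|$. Write $F^2=\sum_jF_j^2$ with $F_j\in C_0^{\infty}(O_j,\R)$. (One may take $F_j=F\theta_j(\sum_i\theta_i^2)^{-\frac12}$, where the $\theta_j\in C_0^{\infty}(O_j,\R)$ have no common zero in $\supp(F)$.) In the coordinates of $O_j$ we define
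\begin{align}
G_j&:=F_j\,|t|\,|\det g|^{\frac14}\,,&D_j&:=\frac12(G_j\otimes G_j)\Big(m^2+\sum_{a=0}^{d-1}e_{j,a}\otimes e_{j,a}\Big)\,,\notag
\end{align}
where the frame vectors act as derivatives. Through the chart, $D_j$ maps distributions on $M^{\times2}$ to compactly supported distributions on $\R^d\times\R^d$, and (\ref{eq:rho}) becomes
\begin{align}
\rho(w')&=\sum_j\int(D_jw')(x,x)\mathrm{d}^dx\,.\label{eq:local}
\end{align}
Each $D_j$ is a sum of operators $Q\otimes Q$, with $Q$ a differential operator whose coefficients lie in $C_0^{\infty}(O_j,\R)$. Hence $D_jw'$ is a real symmetric test function. Moreover, $D_j$ preserves positive type, because $((Q\otimes Q)K)(\bar{h},h)=K(\overline{Q^{\top}h},Q^{\top}h)$, where $Q^{\top}:C_0^{\infty}(\R^d)\to C_0^{\infty}(O_j)$ is the transpose of $Q$. Thus $D_j\omega'_2+D_jw'$ is of positive type. Finally, differential operators do not enlarge wave front sets, so (H2) gives $\xi_0=\xi(\partial_{x^0})>0$ on $WF(D_j\omega'_2)$. Lemma \ref{lem:halfspace} with $\Lambda=D_j\omega'_2$ now bounds each term of (\ref{eq:local}) from below, independently of $\omega$ and $w$.
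\end{proof*}

Sanders' theorem now follows by choosing $w$ as in Lemma \ref{lem:ranktwo}.

\begin{theorem}\label{thm:main}
Let $m>0$, let $t$ be a smooth timelike vector field and let $f,F\in C_0^{\infty}(M,\R)$ with $F\equiv1$ on $\supp(f)$. For every $C>0$ with $C\ge\frac{2}{m^2}\int_Mf^2|t|^{-2}\dvol$ there is a $c>0$ such that all Hadamard states $\omega$ satisfy
\begin{align}
\omega(\phi(f)^2)&\le C(\omega(T^{\mathrm{ren}}_{\mu\nu}(t^{\mu}t^{\nu}F^2))+c)\,.\notag
\end{align}
\end{theorem}
\begin{proof*}
Let $N:=\omega_2(f,f)=\omega(\phi(f)^2)\ge0$. By (H2) and (W2) we have $\omega_2(f,\cdot)=u+iv$ with real smooth functions $u,v$, and $u(f)=N$. For real $h$, (H1) gives $2iv(h)=\omega_2(f,h)-\omega_2(h,f)=iE(f,h)$, so $v=\frac12E(f,\cdot)$ is independent of $\omega$.

By Lemma \ref{lem:ranktwo} we may take $w=v\otimes v-(N+1)^{-1}u\otimes u$ in Proposition \ref{prop:QEI}, which yields
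\begin{align}
\frac{\rho(u\otimes u)}{N+1}&\le\omega(\T)+c_0+\rho(v\otimes v)\,.\label{eq:quantum}
\end{align}
On the other hand, $f=fF$, so the Cauchy-Schwarz inequality and (\ref{eq:massterm}) give
\begin{align}
N^2&=u(f)^2\le\int_M\frac{f^2}{|t|^2}\dvol\cdot\int_MF^2|t|^2u^2\dvol\le C\rho(u\otimes u)\,.\label{eq:classical}
\end{align}
Combining the two estimates we obtain
\begin{align}
N-1&\le\frac{N^2}{N+1}\le C\left(\omega(\T)+c_0+\rho(v\otimes v)\right)\,.\notag
\end{align}
This is the claim, with $c:=c_0+\rho(v\otimes v)+C^{-1}>0$.
\end{proof*}

\begin{remark}
The version for complex $f$, stated in the abstract of \cite{San2024}, follows at once. For $f=f_1+if_2$ with real $f_1,f_2$, (H1) gives $\omega(\phi(f)^*\phi(f))=\omega(\phi(f_1)^2)+\omega(\phi(f_2)^2)-E(f_1,f_2)$. We add the bounds for $f_1$ and $f_2$ and absorb the last term into $c$.
\end{remark}

\section{Optimal constants and the massless field}\label{sec:optimal}

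The mass and the support condition on $f$ were only used in the classical estimate (\ref{eq:classical}). Any other classical estimate can take its place, and nothing is lost in the constant $C$. To show the latter we use two more standard facts: Hadamard states exist \cite{FNW1981,GW2014}, and every distribution with the properties (H1) is the two-point distribution of a quasi-free state \cite{Wald1994}.

\begin{proposition}\label{prop:equivalence}
Let $m\ge0$, $f,F\in C_0^{\infty}(M,\R)$ and $C>0$. The following are equivalent.
\begin{enumerate}[(i)]
\item Every real smooth solution $\varphi$ of the field equation satisfies $\varphi(f)^2\le C\int_MT_{\mu\nu}[\varphi]t^{\mu}t^{\nu}F^2\dvol$.
\item There is a $c>0$ such that every Hadamard state $\omega$ satisfies $\omega(\phi(f)^2)\le C(\omega(\T)+c)$.
\end{enumerate}
\end{proposition}
\begin{proof*}
The function $u$ in the proof of Theorem \ref{thm:main} is a real smooth solution by (H1). Hence (i) supplies the estimate $N^2\le C\rho(u\otimes u)$, and the rest of that proof gives (ii).

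Conversely, let $\omega$ be a Hadamard state, $\varphi$ a real smooth solution and $\lambda>0$. Then $\omega_2+\lambda\varphi\otimes\varphi$ satisfies (H1) and has the same wave front set as $\omega_2$, so it is the two-point distribution of a Hadamard state. For this state (ii) and (H3) give
\begin{align}
\omega_2(f,f)+\lambda\varphi(f)^2&\le C\left(\omega(\T)+\lambda\rho(\varphi\otimes\varphi)+c\right)\,.\notag
\end{align}
Dividing by $\lambda$ and letting $\lambda\to\infty$ we obtain (i).
\end{proof*}

The massless case was left open in Section 5 of \cite{San2024}. It now reduces to a classical question.

\begin{proposition}\label{prop:massless}
Let $m=0$ and $f,F\in C_0^{\infty}(M,\R)$ with $F\equiv1$ on $\supp(f)$, and assume that $U:=\{x\mid F(x)\not=0\}$ is connected. There are $c,C>0$ such that (\ref{eq:main}) holds for all Hadamard states if and only if $\int_Mf\,\dvol=0$.
\end{proposition}
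\begin{proof*}
We check condition (i) of Proposition \ref{prop:equivalence}. The solution $\varphi\equiv1$ has vanishing stress tensor, so (i) forces $\int_Mf\,\dvol=0$.

Conversely, suppose this integral vanishes. Choose a compact, connected domain $V\subset U$ with smooth boundary that contains $\supp(f)$, e.g.\ a component of a large regular sublevel set of an exhaustion function of $U$. Poincar\'e's inequality on $V$ (cf.\ \cite{Eva2010} Sec.5.8.1) provides a $C_V>0$ such that
\begin{align}
\int_V(\varphi-\varphi_V)^2\dvol&\le C_V\int_V\gamma^{\mu\nu}\nabla_{\mu}\varphi\nabla_{\nu}\varphi\,\dvol\notag
\end{align}
for all real smooth $\varphi$, where $\varphi_V$ is the mean of $\varphi$ over $V$. As $F^2|t|^2$ has a positive minimum on $V$, the right-hand side is at most a fixed multiple of $\rho(\varphi\otimes\varphi)$. Since $\varphi(f)=\int_V(\varphi-\varphi_V)f\,\dvol$, the Cauchy-Schwarz inequality gives (i) for some $C>0$.
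\end{proof*}

\section{Discussion}\label{sec:discussion}

Our proof separates the bound (\ref{eq:main}) into a quantum part (\ref{eq:quantum}) and a classical part (\ref{eq:classical}). The multiplicative constant $C$ is entirely classical, by Proposition \ref{prop:equivalence}. Quantum effects appear only in $c$, through the ordinary QEI and the commutator function $v$. We have not tried to optimise $c$.

Since Theorem \ref{thm:main} contains Theorem 3.1 of \cite{San2024}, the operator bounds derived there in GNS-representations of Hadamard states follow as before. The pointwise bound in $1+1$ dimensions, Theorem 4.2 of that paper, uses the main theorem only for $f=0$, which is Proposition \ref{prop:QEI} with $w=0$. We have not reproved Sanders' theorem on products of distributions of positive type. That result is of independent interest, but the stress tensor bounds do not depend on it.

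Finally, Lemma \ref{lem:ranktwo} holds for any two-point distribution, but its application relies on two features of the free field: the commutator is independent of the state, and the expected energy density is an affine function of $\omega_2$. An extension to interacting fields would need substitutes for both.

\end{document}
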